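\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lem}{Lemma}

\begin{document}

\title[]{Two Majorants and the Smoothest Average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u \in L^1(\mathbb{R}^n)$ be a kernel used to average functions at a fixed scale. Steinerberger showed that the averages cannot all be very smooth: if $\alpha>0$ and $\beta>n/2$, then
$$ \| |\xi|^{\beta} \widehat{u}\|^{\alpha}_{L^{\infty}} \cdot \| |x|^{\alpha} u \|^{\beta}_{L^1} \geq c_{\alpha, \beta,n} \|u\|_{L^1}^{\alpha + \beta}.$$
He also showed that the characteristic function of a centered interval is a local minimizer when $n=\beta=1$ and $\alpha \in \{2,3,4,5,6\}$. We give short proofs of both theorems by replacing $1-|x|^{\alpha}$ with a larger function. Taking the characteristic function of the unit ball reduces the first theorem to one chain of inequalities and gives an explicit constant. Taking an antiperiodic function proves the second theorem, and shows that the minimum is global among nonnegative kernels for every real $\alpha \geq 2$.
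\end{abstract}
\maketitle

\section{Introduction and Motivation}

How should one smooth a noisy signal? The first thing most people try is a moving average, which gives equal weight to all points of a window. To decide whether this choice is good as well as convenient, one needs a criterion. Steinerberger \cite{stein} proposed to judge a kernel by how much its output can oscillate.

\begin{quote}
\textbf{Question.} Let $u$ be a probability density on $\mathbb{R}^n$ with a prescribed moment $\int |x|^{\alpha}u(x)\,dx$. How small can the $L^2$ operator norm of $f \mapsto \nabla(u*f)$ be, and for which $u$ is it smallest?
\end{quote}

With the convention $\widehat{u}(\xi)=\int u(x)e^{-2\pi i x\cdot\xi}\,dx$, this operator norm is $2\pi\||\xi|\widehat{u}\|_{L^\infty}$. Allowing derivatives of order $\beta$ and arbitrary real or complex kernels leads to the three quantities
$$ A(u)=\||\xi|^{\beta}\widehat{u}\|_{L^{\infty}(\mathbb{R}^n)}, \qquad B(u)=\||x|^{\alpha}u\|_{L^1(\mathbb{R}^n)}, \qquad M(u)=\|u\|_{L^1(\mathbb{R}^n)}$$
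and to the problem of minimizing
$$ J(u)=\frac{A(u)^{\alpha}B(u)^{\beta}}{M(u)^{\alpha+\beta}}, \qquad 0 \neq u \in L^1(\mathbb{R}^n).$$

The paper \cite{stein} proves two theorems about $J$, by unrelated methods. The purpose of this note is to obtain both from one device. We use the symmetries of $J$ to fix $M=1$ and the value of $A$, and we regard the moment $B$ as the unknown. Then
$$ 1-B(u)=\int_{\mathbb{R}^n}(1-|x|^{\alpha})\,|u(x)|\,dx.$$
A lower bound for $B$ therefore follows from a majorant of $1-|x|^{\alpha}$ whose integral against $|u|$ can be estimated on the Fourier side. Beyond calculus, we use only Plancherel's theorem and the uniqueness of Fourier coefficients.

\section{The Results}

\subsection{An Uncertainty Principle.} The first result is \cite[Theorem 1]{stein}, with an explicit constant. We write $\omega_n$ for the volume of the unit ball of $\mathbb{R}^n$.

\begin{theorem}[Uncertainty Principle]
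Let $\alpha>0$ and $\beta>n/2$. Every $u\in L^1(\mathbb{R}^n)$ satisfies
$$ \| |\xi|^{\beta} \widehat{u}\|^{\alpha}_{L^{\infty}(\mathbb{R}^n)} \cdot \| |x|^{\alpha} u \|^{\beta}_{L^1(\mathbb{R}^n)} \geq \frac{1}{2^{\beta}}\left(\frac{2\beta-n}{8\beta\,\omega_n^2}\right)^{\alpha\beta/n} \|u\|_{L^1(\mathbb{R}^n)}^{\alpha + \beta}.$$
\end{theorem}

The original proof fixes $M$ and $B$, bounds $\|u\|_{L^2}$ from below, and then has to find a frequency at which $|\xi|^{\beta}|\widehat{u}|$ is large. This takes a case distinction, a cutoff at high frequencies, a passage from $L^2$ to $L^1$, and a second cutoff at low frequencies. Once $A$ is fixed in place of $B$, none of these steps is needed.

The tools that remain, Cauchy--Schwarz and Plancherel, are already used in \cite{stein}, and estimates of this kind go back to Carlson \cite{carlson} and Nash \cite{nash}. The idea of a ball that holds at most half of the mass also appears in the approach to uncertainty principles of Wigderson \& Wigderson \cite{ww}; see in particular Huang, Li \& Liu \cite[Lemma 2.1]{hll}. Theorem 1 can be assembled from that lemma and \cite[Theorem 1.2]{hll}. The latter rests on a localization estimate for each of $u$ and $\widehat{u}$, on interpolation, and on the Hausdorff--Young inequality. The proof below is direct.

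\subsection{The Characteristic Function.} Now let $n=\beta=1$ and $\chi=\chi_{[-1/2,1/2]}$. According to \cite[Theorem 2]{stein}, if $\alpha\in\{2,3,4,5,6\}$, then $\chi$ is a local minimizer of $J$ under perturbations $\chi+\varepsilon f$ with $f:[-1/2,1/2]\to\mathbb{R}$ smooth and even. It turns out to be easier to prove more.

\begin{theorem}[Characteristic Function as Minimizer]
Let $\alpha\geq2$ be real. Every nonnegative $u\in L^1(\mathbb{R})$ satisfies
$$ \|\xi\, \widehat{u}\|^{\alpha}_{L^{\infty}(\mathbb{R})}\cdot\||x|^{\alpha}u\|_{L^1(\mathbb{R})}\geq\frac{1}{(2\pi)^{\alpha}(\alpha+1)}\,\|u\|_{L^1(\mathbb{R})}^{\alpha+1}.$$
Equality holds exactly when $u=c\,\chi_{[-L,L]}$ almost everywhere for some $c\geq0$, $L>0$. In particular, $J(\chi+\varepsilon f)\geq J(\chi)$ for every bounded measurable $f:[-1/2,1/2]\to\mathbb{R}$ as soon as $|\varepsilon|\,\|f\|_{L^\infty}<1$.
\end{theorem}

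The last sentence contains \cite[Theorem 2]{stein}. The global statement, which to our knowledge is new, answers the Question for $n=1$ and $\alpha\geq2$: the moving average is the unique best kernel. This settles the second open problem of \cite{stein} for kernels of one sign. On $\mathbb{Z}$, with the support prescribed in place of a moment, the optimality of the constant kernel is due to Kravitz \& Steinerberger \cite{ks}. Higher discrete derivatives are treated there, by Richardson \cite{rich}, and by Gait\'an, Garz\'on \& Madrid \cite{ggm}.

The majorant behind Theorem 2 is described in the following Lemma. Throughout,
$$\lambda_k=\left(k-\tfrac12\right)\pi, \qquad \mbox{so that} \qquad \cos\lambda_k=0 \quad\mbox{and}\quad \sin\lambda_k=(-1)^{k+1}.$$

\begin{lem}
Let $\alpha\geq2$ and define $H:\mathbb{R}\to[-1,1]$ by
$$H(x)=1-|x|^{\alpha} \quad \mbox{for } |x|\leq1, \qquad H(x+2)=-H(x) \quad \mbox{for all } x.$$
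Then $H(x)>1-|x|^{\alpha}$ for $|x|>1$. Moreover, for all $x \in \mathbb{R}$,
$$H(x)=\sum_{k=1}^{\infty}c_k\cos(\lambda_kx), \qquad \mbox{where} \quad \sum_{k=1}^{\infty}|c_k|<\infty \quad\mbox{and}\quad c_k\sin\lambda_k=|c_k|>0.$$
\end{lem}

The use of half-integer frequencies and of the signs of these coefficients comes from \cite{stein}. What we add is that the series, read on the whole line, lies above $1-|x|^{\alpha}$, so it can be integrated against $u$ itself. The proof needs no stability analysis, no Shannon--Whittaker formula, no hypergeometric function, no separate computation for each $\alpha$, and no closed form for an auxiliary series. Two of its devices are classical. Comparing a power with a trigonometric function is a standard way to relate moments to Fourier transforms (compare \cite{luo,ml}). Summing $|c_k|/\lambda_k$ by testing against the extremizer imitates M.~Riesz's proof of Bernstein's inequality \cite{riesz}.

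\subsection{The Sign Pattern.} The two auxiliary statements on which \cite{stein} bases its second theorem are not needed here, but they follow from the Lemma.

\begin{proposition}
Let $\alpha\geq2$. For every integer $k\geq1$,
$$(-1)^{k+1}\,{}_1F_2\left(\frac{1+\alpha}{2};\frac32,\frac{3+\alpha}{2};-\frac{\pi^2}{16}(2k-1)^2\right)>0,$$
and every even integrable $f:[-1/2,1/2]\to\mathbb{R}$ satisfies
$$\sup_{k\geq1}\,(-1)^{k+1}\left(k-\tfrac12\right)\widehat{f}\left(k-\tfrac12\right)\geq\frac{\alpha+1}{\alpha\pi}\int_{-1/2}^{1/2}(1-|2x|^{\alpha})f(x)\,dx.$$
\end{proposition}

We claim no novelty for the alternation of signs. After two integrations by parts it is an instance of P\'olya's results \cite{polya} on cosine transforms of nondecreasing functions. See Cho \& Park \cite{cho} for refinements of those results and for the connection with \cite{stein}. The case we need is proved in \S4.1.

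\subsection{Open Problems.} The argument leaves two questions untouched.
\begin{enumerate}
\item Does the inequality of Theorem 2 hold for real kernels that change sign? The proof uses $u=|u|$.
\item What is the best kernel when $\alpha<2$, $\beta\neq1$ or $n\geq2$, and can its optimality be certified by a majorant?
\end{enumerate}

\section{Proof of Theorem 1}

\subsection{Normalization.} Both theorems are trivial for $u=0$. If $u\neq0$, then $A(u)$ and $B(u)$ are positive, and we may assume that they are finite, since otherwise $J(u)=\infty$. For $c,L>0$, replacing $u(x)$ by $cL^{-n}u(x/L)$ turns
$$ (M,\ A,\ B) \qquad \mbox{into} \qquad (cM,\ cL^{-\beta}A,\ cL^{\alpha}B),$$
which leaves $J$ unchanged. We may therefore take $M=1$ and give $A$ any positive value we like.

\subsection{The unit ball as a majorant.} We choose $A$ so small that the unit ball can hold at most half of the mass.

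\begin{proof}[Proof of Theorem 1]
Define $\rho>0$ by $\rho^n=(2\beta-n)/(8\beta\omega_n^2)$, and normalize $M=1$ and $A=\rho^{\beta}$. Then $|\widehat{u}(\xi)|\leq\min\{1,(\rho/|\xi|)^{\beta}\}$, which is square integrable because $2\beta>n$. Hence $u\in L^2$, and Cauchy--Schwarz, Plancherel and polar coordinates give
\begin{align*}
1-B &=\int_{\mathbb{R}^n}(1-|x|^{\alpha})|u|\,dx\leq\int_{|x|\leq1}|u|\,dx\leq\omega_n^{1/2}\,\|\widehat{u}\|_{L^2}\\
&\leq\omega_n^{1/2}\left(\omega_n\rho^n+\frac{n\,\omega_n\rho^n}{2\beta-n}\right)^{1/2}=\frac12.
\end{align*}
Thus $B\geq1/2$ and $J(u)=A^{\alpha}B^{\beta}\geq2^{-\beta}\rho^{\alpha\beta}$.
\end{proof}

\section{Proof of Theorem 2}

We verify the Lemma and then repeat the argument of \S3.2 with $H$ as the majorant. Local minimality is established by the end of \S4.2. The last two subsections prove uniqueness and the Proposition.

\subsection{The antiperiodic majorant.}

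\begin{proof}[Proof of the Lemma]
The function $H$ is even and continuous. For $1<x\leq2$, strict convexity gives $x^{\alpha}+(2-x)^{\alpha}>2$, so $H(x)=(2-x)^{\alpha}-1>1-x^{\alpha}$. For $x>2$ we have $H(x)\geq-1>1-x^{\alpha}$. This proves the first claim.

Since $H$ is even and $H(x+2)=-H(x)$, its Fourier series of period $4$ contains only the functions $\cos(\lambda_kx)$, $k \geq 1$. Integrating by parts, and using $\cos\lambda_k=0$, we find the coefficients
\begin{align*}
c_k=2\int_0^1(1-x^{\alpha})\cos(\lambda_kx)\,dx&=\frac{2\alpha(\alpha-1)}{\lambda_k^2}\int_0^1x^{\alpha-2}\cos(\lambda_kx)\,dx\\
&=\frac{2\alpha(\alpha-1)}{\lambda_k^3}\,(\sin\lambda_k-\theta_k).
\end{align*}
Here $\theta_k=0$ if $\alpha=2$, and $\theta_k=\int_0^1(\alpha-2)x^{\alpha-3}\sin(\lambda_kx)\,dx$ if $\alpha>2$. The latter is the average of a sine against a probability density, so in both cases $|\theta_k|<1=|\sin\lambda_k|$. Hence $c_k$ is nonzero, has the sign of $\sin\lambda_k$, and is $O(k^{-3})$. The series thus converges uniformly, and its sum is $H$ because $H$ is continuous.
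\end{proof}

\subsection{The inequality.} Let $u\geq0$ and normalize $M=1$ and $A=1/(2\pi)$. Then
\begin{equation}\label{eq:decay}
\left|\int_{\mathbb{R}}u(x)e^{i\lambda x}\,dx\right|\leq\frac{1}{|\lambda|} \qquad \mbox{for all real } \lambda\neq0.
\end{equation}
We integrate the series of the Lemma term by term, first against $u$ and then over $[0,1]$:
\begin{equation}\label{eq:chain}
\begin{aligned}
1-B=\int_{\mathbb{R}}(1-|x|^{\alpha})u\,dx&\leq\int_{\mathbb{R}}Hu\,dx\leq\sum_{k=1}^{\infty}\frac{|c_k|}{\lambda_k}\\
&=\sum_{k=1}^{\infty}c_k\frac{\sin\lambda_k}{\lambda_k}=\int_0^1H\,dx=1-\frac{1}{\alpha+1}.
\end{aligned}
\end{equation}
Thus $B\geq1/(\alpha+1)$, that is, $J(u)\geq(2\pi)^{-\alpha}(\alpha+1)^{-1}$.

The kernel $\frac12\chi_{[-1,1]}$ has Fourier transform $\sin(2\pi\xi)/(2\pi\xi)$, so it has $M=1$, $A=1/(2\pi)$ and $B=1/(\alpha+1)$. It attains equality, and so do its multiples and dilates, among them $\chi$. If $|\varepsilon|\,\|f\|_{L^\infty}<1$, then $\chi+\varepsilon f$ is nonnegative and nonzero, so $J(\chi+\varepsilon f)\geq J(\chi)$. \qed

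\subsection{The case of equality.} Suppose that both inequalities in \eqref{eq:chain} are equalities. The first forces $u=0$ almost everywhere outside $[-1,1]$, since the majorization is strict there. As no $c_k$ vanishes, the second forces $\int u(x)\cos(\lambda_kx)\,dx=\sin(\lambda_k)/\lambda_k$ for all $k\geq1$, and then \eqref{eq:decay} gives $\int u(x)\sin(\lambda_kx)\,dx=0$. Consequently
$$\int_{-1}^1\left(u(x)-\tfrac12\right)e^{-i\pi x/2}\,e^{i\pi kx}\,dx=0 \qquad \mbox{for all } k\in\mathbb{Z}.$$
By uniqueness of Fourier coefficients, $u=\frac12\chi_{[-1,1]}$ almost everywhere. Undoing the normalization completes the proof of Theorem 2. \qed

\subsection{Proof of the Proposition.} One integration by parts and the Taylor series of the sine give
\begin{align*}
c_k=\frac{2\alpha}{\lambda_k}\int_0^1x^{\alpha-1}\sin(\lambda_kx)\,dx&=2\alpha\sum_{j=0}^{\infty}\frac{(-\lambda_k^2)^j}{(2j+1)!\,(2j+\alpha+1)}\\
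&=\frac{2\alpha}{\alpha+1}\,{}_1F_2\left(\frac{1+\alpha}{2};\frac32,\frac{3+\alpha}{2};-\frac{\lambda_k^2}{4}\right),
\end{align*}
so the first claim follows from the Lemma. For the second, call the supremum $S$ and assume that it is finite. Integrating the series for $H(2x)$ against $f$ and using the value of $\sum|c_k|/\lambda_k$ from \eqref{eq:chain}, we obtain
$$\int_{-1/2}^{1/2}(1-|2x|^{\alpha})f(x)\,dx=\sum_{k=1}^{\infty}c_k\,\widehat{f}\left(k-\tfrac12\right)\leq\pi S\sum_{k=1}^{\infty}\frac{|c_k|}{\lambda_k}=\frac{\alpha\pi}{\alpha+1}\,S,$$
which is the second claim. \qed

\begin{thebibliography}{99}

\bibitem{carlson} F. Carlson, Une in\'egalit\'e, Ark. Mat. Astr. Fys. 25B (1934), 1--5.

\bibitem{cho} Y.-K. Cho and Y. W. Park, The zeros of certain Fourier transforms: Improvements of P\'olya's results, arXiv:2110.01885.

\bibitem{ggm} J. Gait\'an, C. Garz\'on and J. Madrid, The smoothest average and some extremal problems for polynomials, arXiv:2604.25074.

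\bibitem{hll} T. Huang, Z. Li and J. Liu, An abstract uncertainty principle with applications, arXiv:2504.04345.

\bibitem{ks} N. Kravitz and S. Steinerberger, The smoothest average: Dirichlet, Fej\'er and Chebyshev, arXiv:2007.13700.

\bibitem{luo} S. Luo and Z. Zhang, Estimating the first zero of a characteristic function, C. R. Math. Acad. Sci. Paris 338 (2004), 203--206.

\bibitem{ml} N. Margolus and L. B. Levitin, The maximum speed of dynamical evolution, Physica D 120 (1998), 188--195.

\bibitem{nash} J. Nash, Continuity of solutions of parabolic and elliptic equations, Amer. J. Math. 80 (1958), 931--954.

\bibitem{polya} G. P\'olya, \"Uber die Nullstellen gewisser ganzer Funktionen, Math. Z. 2 (1918), 352--383.

\bibitem{rich} S. Richardson, A sharp Fourier inequality and the Epanechnikov kernel, arXiv:2310.09713.

\bibitem{riesz} M. Riesz, Eine trigonometrische Interpolationsformel und einige Ungleichungen f\"ur Polynome, Jahresber. Deutsch. Math.-Verein. 23 (1914), 354--368.

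\bibitem{stein} S. Steinerberger, Fourier uncertainty principles, scale space theory and the smoothest average, arXiv:2005.01665.

\bibitem{ww} A. Wigderson and Y. Wigderson, The uncertainty principle: variations on a theme, Bull. Amer. Math. Soc. 58 (2021), 225--261.

\end{thebibliography}

\end{document}
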